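\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Topological transitivity of the Weil-Petersson geodesic flow by counting chords\footnote{2020 Mathematics Subject Classification Primary: 37D40, 32G15; Secondary: 53D25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pollicott, Weiss and Wolpert that the Weil-Petersson geodesic flow of a real two-dimensional moduli space is topologically transitive. For any two open sets of unit tangents, Poincar\'e recurrence and an angle estimate produce two triples of points. One of the nine chords between the triples begins in the first set and ends in the second. With a local form of the angle estimate, the same proof applies to all moduli spaces.
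\end{abstract}

\section{Introduction}

The hyperbolic structures on a surface of genus $g$ with $n$ punctures, $3g-3+n>0$, form the moduli space $\caM_{g,n}$. Its Weil-Petersson (WP) metric has negative curvature and finite volume, but some geodesics leave the space in finite time. For complete manifolds of finite volume and curvature bounded above by a negative constant, dense geodesics are classically found by using the action of the fundamental group on the sphere at infinity \cite{Eb,Ba}. That method does not carry over directly, since the mapping class group does not act continuously on the WP visual sphere \cite{Br}.

Pollicott, Weiss and Wolpert \cite[Theorem 3.2]{PWW} proved topological transitivity for the two-dimensional spaces $\caM_{1,1}$ and $\caM_{0,4}$: {\em there is a bi-infinite WP geodesic that is dense in the unit tangent bundle.} They take a dense family of cusp-to-cusp geodesics, splice them by high powers of Dehn twists, and prove a shadowing lemma for the resulting path. They then show that chords of the path have a nondegenerate limit, and that the limit is asymptotic to the path.

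Our purpose is to give a simpler proof of their result. We choose a compact set of tangents, and three geodesic rays from one point that keep returning to the set. On each ray we mark a distant return point. An arbitrary point $y$ can be close in direction to only one of the rays. Negative curvature forces the chords from $y$ to the other two marked points to arrive almost tangent to the rays. So for each open invariant set of tangents there are three points such that, from any $y$, two of the three chords arrive in the set. Applying this twice and counting nine chords gives a geodesic from any open set to any other. Baire's theorem finishes the proof. The result, Theorem \ref{dense}, holds for a residual set of geodesics, in both time directions, and on the quotient by any finite-index subgroup of the mapping class group.

Three other approaches are available. Brock, Masur and Minsky \cite{BMM} prove transitivity for all $\caM_{g,n}$, using a boundary of infinite rays, ending laminations and pseudo-Anosov axes. Hamenst\"adt \cite{Ham} uses the contraction property of these axes and north-south dynamics to find a dense orbit on pairs of points of the $CAT(0)$ boundary. Burns, Masur and Wilkinson \cite{BMW} prove the much stronger property of ergodicity, using Pesin theory for singular systems and estimates for the derivatives of the flow. The present argument uses no boundary at infinity, no special mapping classes, no shadowing and no limits of geodesics. It works with finitely many compact segments in the interior of Teichm\"uller space.

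Several ideas are borrowed. Deducing transitivity from recurrence and negative curvature is classical \cite{Eb,Ba}. The closest WP antecedent is the recurrent visibility theorem of \cite{BMM}, which joins two recurrent rays by a line asymptotic to both; our angle estimate is an elementary finite substitute for it. The almost everywhere completeness of the flow is due to Wolpert \cite{W03} (see also \cite[Sec.\ 3]{BMM}), and we include the short proof. A count of ``two out of three'' directions is familiar in geometric group theory from Yang's extension lemma \cite{Ya}, which he traces to Arzhantseva and Lysenok \cite{AL}. Our contribution is to apply such a count to recurrent rays, where it removes the need to construct asymptotic geodesics.

Sections 2 and 3 contain the complete proof in dimension two. In Section 4 we localize the angle estimate and recover the theorem of Brock, Masur and Minsky in all dimensions.

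\section{Preliminaries}

Let $\caT$ be the Teichm\"uller space, of real dimension $d=6g-6+2n$, with the WP metric. The mapping class group $MCG$ acts properly discontinuously by isometries, has torsion-free subgroups of finite index, and has quotient $\caM_{g,n}$. We fix a finite-index subgroup $\Gamma$ of $MCG$; the main case is $\Gamma=MCG$. Write $S\caT$ for the unit tangent bundle with its Liouville measure, and $\phi_t$ for the geodesic flow. The flow is continuous on its domain, an open subset of $\mathbb R\times S\caT$. Geodesics have unit speed, and a {\em ray} is a geodesic defined on $[0,\infty)$.

We use only the following classical facts about the metric. All four are reviewed in \cite{W03}.

\begin{theorem}\label{bkrnd}
The WP metric has the following properties.
\begin{enumerate}
\item[(i)] The sectional curvature is negative. For $d=2$ it equals the holomorphic sectional curvature, and is at most $-k^2$ for a constant $k>0$ {\rm \cite{Tr,W86}}.
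\item[(ii)] Any two points are joined by a unique geodesic, which realizes their distance. Each exponential map $\exp_p$ is a diffeomorphism from its domain onto $\caT$, and $\exp_p^{-1}$ is $1$-Lipschitz {\rm \cite{W87}}.
\item[(iii)] The quotient $\caT/MCG$ has finite volume {\rm \cite{Ma}}.
\item[(iv)] For the metric completion $\Tbar$, the set $\Tbar-\caT$ is a countable union of isometrically embedded Riemannian manifolds of dimension at most $d-2$. For $d=2$ it is a countable set of points {\rm \cite{Ma,W03}}.
\end{enumerate}
\end{theorem}

The {\em chord} $\widehat{xy}$ is the geodesic from $x$ to $y$. For $W\subset S\caT$, we say that $\widehat{xy}$ {\em begins in} $W$ if $x\ne y$ and its initial tangent lies in $W$. We say that it {\em ends in} $W$ if $x\ne y$ and its terminal tangent lies in $W$.

Incompleteness is dealt with once, in the following known lemma.

\begin{lemma}\label{recur}
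Almost every vector of $S\caT$ is tangent to a bi-infinite geodesic. If $K\subset S\caT$ is compact, then for almost every $v\in K$ there are arbitrarily large $t$ with $\phi_tv\in\Gamma K$.
\end{lemma}

\prf Fix $p\in\caT$, and extend $\exp_p^{-1}$ to a $1$-Lipschitz map $L:\Tbar\to T_p\caT$. Suppose that the geodesic with initial unit tangent $v$ at $p$ has finite forward lifetime $b$. It converges to a point $z\in\Tbar$, and $z\notin\caT$, since otherwise the geodesic would continue. Moreover $L(z)=bv$. Thus $v$ lies in the radial projection of $L(\Tbar-\caT)-\{0\}$ to the unit sphere. For $d=2$ this set is countable. In general it is a countable union of locally Lipschitz images of manifolds of dimension at most $d-2$, and so is null in the $(d-1)$-sphere. Fubini's theorem and the symmetry $v\mapsto-v$ give the first assertion.

For a torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index, $S\caT/\Gamma'$ is a manifold of finite measure. The map $\phi_1$ is a measure-preserving bijection of its full-measure set of bi-infinite directions. The second assertion is now the Poincar\'e recurrence theorem for the image of $K$. \eop

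The one geometric estimate that we need says that a long triangle is sharp at its far vertex, uniformly in the position of the third vertex.

\begin{proposition}\label{angle}
Let $d=2$, let $\gamma$ be a ray from $p$, and let $0<\theta\le\pi$. Suppose that $y\ne p$ and that $\widehat{py}$ makes an angle at least $\theta$ with $\gamma$ at $p$. Then $y$ is not on $\gamma$, and the angle $\alpha(t)$ between $\gamma'(t)$ and the terminal tangent of the chord from $y$ to $\gamma(t)$ satisfies
\[
1-\cos\alpha(t)\,\le\,2e^{-k(1-\cos\theta)t}.
\]
In particular, $\alpha(t)\to0$ as $t\to\infty$, uniformly over all such $y$.
\end{proposition}

\prf Uniqueness of geodesics shows that $y$ is not on $\gamma$. The distance $\rho$ from $y$ is smooth away from $y$, and its gradient is the terminal tangent of the chord from $y$. The Hessian comparison theorem \cite{Pe} involves only the curvature along this chord, and so does not require completeness. For a unit vector $w$ it gives
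\begin{equation}\label{hess}
\Hess\rho(w,w)\,\ge\,k\coth(k\rho)\bigl(1-d\rho(w)^2\bigr)\,\ge\,k\bigl(1-d\rho(w)^2\bigr).
\end{equation}
Hence $f=(\rho\circ\gamma)'=\cos\alpha$ satisfies $f'\ge k(1+f)(1-f)\ge0$. By hypothesis $f(0)\ge-\cos\theta$, so $1+f\ge1-\cos\theta$ throughout. Therefore
\[
(1-f)'\,\le\,-k(1-\cos\theta)(1-f),
\]
and the estimate follows on integrating, since $1-f(0)\le2$. \eop

\section{Triples of points and nine chords}

In this section $d=2$. We first attach a triple of points to an open set of tangents. We then compare two triples to obtain Theorem \ref{dense}.

\begin{lemma}\label{triple}
Let $W\subset S\caT$ be nonempty, open and $\Gamma$-invariant. There are points $x_1,x_2,x_3\in\caT$ such that, for every $y\in\caT$, the chord $\widehat{yx_i}$ ends in $W$ for at least two of the indices $i$.
\end{lemma}

\prf Choose a compact set $K\subset W$ with nonempty interior. By compactness there is $\delta>0$ such that $W$ contains every unit vector that shares its base point with a vector of $K$ and makes an angle less than $\delta$ with it. By invariance, the same holds with $\Gamma K$ in place of $K$.

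By Lemma \ref{recur} and Fubini's theorem, there are a point $p$ and three distinct rays $\gamma_1,\gamma_2,\gamma_3$ from $p$, each with tangent in $\Gamma K$ at arbitrarily large times. Let $2\theta>0$ be the least angle at $p$ between two of the rays. For each $i$ choose $t_i>0$ with $\gamma_i'(t_i)\in\Gamma K$, so large that Proposition \ref{angle} for $\gamma_i$ and $\theta$ gives $\alpha(t_i)<\delta$. Put $x_i=\gamma_i(t_i)$.

If $y=p$, then all three chords $\widehat{yx_i}$ end in $\Gamma K\subset W$. If $y\ne p$, then $\widehat{py}$ makes an angle less than $\theta$ with at most one of the rays. For each of the other indices $i$, we have $y\ne x_i$, and the terminal tangent of $\widehat{yx_i}$ makes an angle less than $\delta$ with $\gamma_i'(t_i)$. It therefore lies in $W$. \eop

\subsection*{The dense geodesic}

\begin{proposition}\label{nine}
Let $U,V\subset S\caT$ be nonempty, open and $\Gamma$-invariant. Some chord begins in $U$ and ends in $V$.
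\end{proposition}

\prf Apply Lemma \ref{triple} to $-U$ to obtain $x_1,x_2,x_3$, and to $V$ to obtain $y_1,y_2,y_3$. Consider the nine chords $\widehat{x_iy_j}$, counted by their indices. Such a chord begins in $U$ exactly when its reverse ends in $-U$. So for each $j$, at most one of them fails to begin in $U$. For each $i$, at most one of them fails to end in $V$. This excludes at most six of the nine. \eop

\begin{theorem}\label{dense}
For every $v$ in a dense $G_\delta$ subset of $S\caT$, the geodesic tangent to $v$ is bi-infinite, and each of the half-orbits $\{\phi_tv\}_{t>0}$ and $\{\phi_tv\}_{t<0}$ has dense image in $S\caT/\Gamma$. In particular, each of $\caM_{1,1}$ and $\caM_{0,4}$ has a bi-infinite WP geodesic that is dense in the unit tangent bundle.
\end{theorem}

\prf Let $\{V_m\}$ be a countable basis of nonempty open sets for $S\caT$. Let $G_m$ be the set of $v$ such that $\phi_tv$ is defined and lies in $\Gamma V_m$ for some $t>0$. This set is open and $\Gamma$-invariant. By Proposition \ref{nine} it meets every $\Gamma V_l$, hence every $V_l$, and so it is dense. The set $H_m$ of $v$ for which $\phi_tv$ is defined for $|t|\le m$ is open, and it is dense by Lemma \ref{recur}. By Baire's theorem,
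\[
\bigcap_m\,\bigl(G_m\cap(-G_m)\cap H_m\bigr)
\]
is a dense $G_\delta$ set. For $v$ in this set the geodesic is bi-infinite, and the forward orbits of $v$ and $-v$ have dense images. Since $\phi_{-t}v=-\phi_t(-v)$, the backward orbit of $v$ also has dense image. \eop

\section{Moduli spaces of higher dimension}

For $d>2$ the curvature is not bounded away from zero. The hypothesis $d=2$ entered Section 3 only through the last sentence of Proposition \ref{angle}, and only for rays that return to a compact set modulo $\Gamma$. For such rays, pointwise negativity of the curvature is enough.

\begin{proposition}\label{local}
Let $d$ be arbitrary and let $C\subset\caT$ be compact. Let $\gamma$ be a ray with $\gamma(t)\in\Gamma C$ for arbitrarily large $t$, and let $0<\theta\le\pi$. For $y$ and $\alpha$ as in Proposition \ref{angle}, $\alpha(t)\to0$ as $t\to\infty$, uniformly in $y$.
\end{proposition}

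\prf Write $C_s$ for the closed $s$-neighborhood of $C$ in $\caT$. Choose $s>0$ with $C_{2s}$ compact, and $b>0$ such that all sectional curvatures on $\Gamma C_{2s}$ are at most $-b^2$. Put $k=\frac14\min\{b^2s,1/s\}$.

Let $\rho$ be the distance from $y$. Let $x\ne y$, $r=\rho(x)$, and let $w$ be a unit vector at $x$ orthogonal to $\nabla\rho$. For the Jacobi field $J$ along $\widehat{yx}$ with $J(0)=0$ and $J(r)=w$, the second variation formula reads
\[
\Hess\rho(w,w)\,=\,\int_0^r\bigl(|J'|^2-\kappa|J|^2\bigr)\,du,
\]
where $\kappa<0$ is the curvature of the plane spanned by $J$ and the chord. Thus $\Hess\rho\ge0$ everywhere.

Suppose that $x\in\Gamma C_s$, and consider the interval $I=[\max\{0,r-s\},r]$. If $|J|\ge1/2$ on $I$, then $r>s$ because $J(0)=0$, and the curvature term contributes at least $b^2s/4$. Otherwise $\int_I|J'|\ge1/2$, and by the Cauchy-Schwarz inequality the first term contributes at least $1/(4s)$. In either case $\Hess\rho(w,w)\ge k$. Since $\nabla\rho$ is in the kernel of $\Hess\rho$, the outer inequality of (\ref{hess}) holds for all unit vectors based in $\Gamma C_s$.

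As before, $f=\cos\alpha$ is nondecreasing and $1+f\ge1-\cos\theta$. Also $f'\ge k(1+f)(1-f)$ whenever $\gamma(t)\in\Gamma C_s$. Integration gives
\[
1-\cos\alpha(t)\,\le\,2e^{-k(1-\cos\theta)m(t)},
\]
where $m(t)$ is the time that $\gamma|_{[0,t]}$ spends in $\Gamma C_s$. Each visit to $\Gamma C$ is followed by a time interval of length $s$ in $\Gamma C_s$, so $m(t)\to\infty$. Neither $k$ nor $m$ depends on $y$. \eop

In the proof of Lemma \ref{triple} we may now use Proposition \ref{local}, with $C$ the set of base points of $K$, in place of Proposition \ref{angle}. The rest of Section 3 is unchanged, and we recover the transitivity theorem of \cite{BMM}.

\begin{theorem}
For all $g,n$ with $3g-3+n>0$ and every finite-index subgroup $\Gamma$ of $MCG$, a dense $G_\delta$ set of vectors in $S\caT$ are tangent to bi-infinite WP geodesics that are dense in $S\caT/\Gamma$ in both time directions.
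\end{theorem}

Finally, we note that this section does not use the constant in Theorem \ref{bkrnd}(i). So in dimension two as well, the uniform curvature bound is only a convenience.

\end{document}
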